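\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{A Majorant Proof of Global Existence\\ for the Inhomogeneous Muskat Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two fluids with different densities and viscosities fill a porous medium whose
permeability changes across a horizontal line. Patel and Shankar proved that an
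interface of explicit medium size in the critical Wiener space exists for all time,
is unique, becomes analytic at once and flattens. We give a short, self-contained
proof of their theorem, under a weaker size condition and with dissipation constants
at least as large. Every conclusion is derived from one pointwise bound on the
Fourier transform of the nonlinearity.
\end{abstract}

\section{Introduction}

When water displaces oil in layered soil, the boundary between the fluids feels the
change of soil beneath it. The inhomogeneous Muskat problem describes this motion.
In two dimensions the velocity $u$ and the pressure $p$ obey Darcy's law and
incompressibility,
\[
 \frac{\mu}{\kappa}\,u=-\nabla p-(0,\mathrm{g}\rho),\qquad \nabla\cdot u=0,
\]
where $\mathrm g$ is gravity. The viscosity and density $(\mu,\rho)$ equal
$(\mu_1,\rho_1)$ above a moving graph $x_2=f(x_1,t)$ and $(\mu_2,\rho_2)$ below it.
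The permeability $\kappa$ equals $\kappa_1$ above a fixed line $x_2=-h$ and
$\kappa_2$ below it, and $|f|<h$. These parameters enter through
\[
 A_\kappa=\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2},\qquad
 A_\mu=\frac{\mu_1-\mu_2}{\mu_1+\mu_2},\qquad
 A_\rho=\kappa_1\frac{\rho_2-\rho_1}{\mu_1+\mu_2}\,\mathrm g .
\]
Throughout, $|A_\kappa|<1$, $|A_\mu|\le1$ and $A_\rho>0$. The last condition says
that the heavier fluid is underneath.

For uniform permeability, global solutions of explicit medium size in the Wiener space
were obtained in \cite{CCGS,CCGRS} for equal viscosities and in \cite{GGPS} with a
viscosity jump. See \cite{Cameron} and \cite{Nguyen} for results in other critical
spaces, and \cite{Wang} for decay estimates with several interfaces. With a
permeability jump, local existence is proved in \cite{BCG,PC}, and global existence
for small data in \cite{GS,AG}. The medium size theorem with both jumps is due to
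Patel and Shankar \cite{PS}. Their proof estimates two vorticities and two potential
jumps, and then bounds each nonlinear term in two Wiener norms, in an analytic $L^2$
norm and in a subcritical Sobolev norm. The solution is obtained as a limit of
solutions to mollified equations.

We replace these steps by a single majorization. The vorticity on the line is
eliminated, as in the classical method of images, and the remaining vorticity is
summed as a Neumann series. This bounds the Fourier transform of the nonlinearity
pointwise by a positive convolution series. The Picard iterates of the positive
equation increase, and they dominate those of the Muskat equation. No mollification,
Sobolev estimate or estimate of a derivative of the vorticity is needed, and the
$L^2$ bound costs no further smallness.

Several of the tools come from earlier work. Pointwise domination of Fourier
transforms was used for vortex sheets by Duchon and Robert \cite{DR}. Beck, Sosoe and
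Wong \cite{BSW} combined it with a contraction argument for the homogeneous Muskat
problem with equal viscosities and sufficiently small data. Comparison with a positive
equation is a known device for the Navier--Stokes equations \cite{LS,MS,LR}. The
multilinear bound \eqref{Bn} is the computation of \cite{CCGS}. The expansion of the
Poisson kernel, the series $C_0$ and the linear symbol $m$ are found in \cite{PS}.
The choice of norms, including the one used for uniqueness, follows \cite{GGPS,PS}.
Everything we need from these sources is proved below.

Our starting point is the contour system of \cite{PS}; see \cite{PC} for its
derivation. Let $\omega_1$ and $\omega_2$ be the vorticity strengths on the graph and
on the line. Write $f'=\partial_\alpha f$ and
$\Delta_\beta f(\alpha)=(f(\alpha)-f(\alpha-\beta))/\beta$, and put
\begin{equation}\label{V}
 V(\alpha)=\frac{1+if'(\alpha)}{\pi}\,\pv\!\int_\R
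 \left(\frac{\omega_1(\alpha-\beta)}{\beta\,(1+i\Delta_\beta f(\alpha))}
 +\frac{\omega_2(\alpha-\beta)}{\beta+i(h+f(\alpha))}\right)d\beta,
\end{equation}
with principal values at $0$ and at infinity. The system is
\begin{gather}
 \partial_tf=\tfrac12\operatorname{Re}V,\qquad
 \omega_1=A_\mu\operatorname{Im}V-2A_\rho f',\label{system}\\
 \omega_2(\alpha)=-\frac{A_\kappa}{\pi}\int_\R
 \frac{h+f(\alpha-\beta)}{\beta^2+(h+f(\alpha-\beta))^2}\,
 \omega_1(\alpha-\beta)\,d\beta.\label{omega2}
\end{gather}
Separating real and imaginary parts gives the form used in \cite{PS}, where $h$ is
called $h_2$ and $\pi\operatorname{Re}V$ is $I_1+I_2+I_3+I_4$.

\section{Main Results}

We set $\hat g(\xi)=\frac1{2\pi}\int g(\alpha)e^{-i\alpha\xi}d\alpha$, so that
$\widehat{g_1g_2}=\hat g_1*\hat g_2$. A norm without a subscript is the $L^1(d\xi)$
norm. Define
\[
 \norm{g}_{\F^{s,1}_\nu}(t)=\big\|e^{\nu t|\xi|}|\xi|^s\hat g(\xi,t)\big\|,\qquad
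 \norm{g}_{L^2_\nu}(t)=\sqrt{2\pi}\,\big\|e^{\nu t|\xi|}\hat g(\xi,t)\big\|_{L^2},
\]
and omit $\nu$ when it is zero. Note that $L^2\cap\F^{1,1}\subset\F^{0,1}$. We
identify Fourier multipliers with their symbols, and use $\Lambda=|\xi|$,
$H=-i\sgn\xi$ and
\[
 E=e^{-2h|\xi|},\qquad L=\frac1{1-A_\kappa A_\mu E},\qquad m=(1-A_\kappa E)L .
\]
Put $\theta=\inf m>0$, $m^*=\sup m\geq1$ and $\gamma=1-|A_\kappa A_\mu|$.

The size condition involves the following power series in two variables $a,b$. We
write $\dot S=a\partial_aS+b\partial_bS$ and use the convention $0^0=1$.
\begin{gather*}
 C_0=\sum_{n\ge0}\frac{n^n}{e^nn!}\,a^n,\qquad q=\frac b{1-b^2},\qquad J=(1+b)C_0-1,\\
 P=2q+|A_\kappa|J,\qquad Q=2bq+|A_\kappa|J,\qquad \Gamma=\frac1{\gamma-|A_\mu|P},\\
 \Psi=\Gamma(|A_\mu|P+Q),\qquad \tau_0=\Gamma(2|A_\mu|P+Q),\qquad \tau_1=\Psi+\dot\Psi .
\end{gather*}
They have nonnegative coefficients and converge on
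$\mathcal D=\{(a,b)\in[0,1)^2:|A_\mu|P<\gamma\}$. Since $\Psi$ has no constant term,
$\tau_0\le2\Psi\le\tau_1$, and these three series vanish at the origin.

A \emph{solution} on $[0,T]$ with datum $f_0$ is a real function
\[
 f\in L^\infty([0,T];L^2\cap\F^{1,1})\cap L^1([0,T];\F^{2,1}),\qquad
 \partial_tf\in L^\infty([0,T];\F^{0,1}),\qquad f(0)=f_0,
\]
such that \eqref{V}--\eqref{omega2} hold for almost every $t$ with some real
$\omega_1(t)\in\F^{0,1}$.

\begin{theorem}\label{main}
Let $f_0\in L^2\cap\F^{1,1}$ be real, and put $a=\norm{f_0}_{\F^{0,1}}/h$ and
$b=\norm{f_0}_{\F^{1,1}}$. Suppose that
\begin{equation}\label{size}
 (a,b)\in\mathcal D\qquad\text{and}\qquad \tau_1(a,b)<\theta .
\end{equation}
Then for every $T>0$ there is exactly one solution on $[0,T]$ with datum $f_0$. For
every $\nu$ with $0<\nu<A_\rho(\theta-\tau_1(a,b))$ and all $t\ge0$, it satisfies
\begin{gather}
 \norm{f}_{\F^{s,1}_\nu}(t)+\delta_s\int_0^t\norm{f}_{\F^{s+1,1}_\nu}(r)\,dr
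 \le\norm{f_0}_{\F^{s,1}},\qquad s=0,1,\label{mainineq}\\
 \norm{f}_{L^2_\nu}(t)\le\norm{f_0}_{L^2}\exp\big(A_\rho m^*\tau_1(a,b)/\delta_1\big),
 \label{L2ineq}
\end{gather}
where $\delta_s=A_\rho\theta-A_\rho\tau_s(a,b)-\nu>0$.
\end{theorem}

The main theorem of \cite{PS} has the same $\theta$ and explicit functions $\sigma_s$
in place of $\tau_s$. It assumes $\norm{f_0}_{\F^{0,1}}<k_0$ and
$\norm{f_0}_{\F^{1,1}}<k_1$, where $\sigma_0$, $\sigma_1$ and a third function
$\sigma_2$ are all less than $\theta$ at $(k_0,k_1)$. We recall the relevant formulas
and prove the following in Section~\ref{comparison}.

\begin{proposition}\label{compare}
Wherever the constants of \cite{PS} are defined, $(a,b)\in\mathcal D$,
$\tau_0\le\sigma_0$ and $\tau_1\le\sigma_1$.
\end{proposition}

\begin{remark}
Since the $\tau_s$ increase in each variable, Theorem~\ref{main} contains the main
theorem of \cite{PS}, and the condition on $\sigma_2$ can be dropped. With
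$\nu\le\frac12A_\rho(\theta-\tau_1(k_0/h,k_1))$, the exponent in \eqref{L2ineq} is
bounded uniformly in time and over all their data. The Wiener norms of \cite{PS} are
$2\pi$ times ours, so by monotonicity again the inclusion holds in either
normalization.

No size restriction is placed on a competing solution. The requirement on
$\partial_tf$ is automatic, by \eqref{evolution} and \eqref{pointwise}, when the norms
of $f$ stay in a compact subset of $\mathcal D$. This is the case for the medium size
solutions compared in \cite{PS}.
\end{remark}

The exponential weight shows that $f$ is analytic for $t>0$. It also gives decay,
somewhat faster than the rate $(1+t)^{-1}$ stated in \cite{PS}.

\begin{corollary}
The solution of Theorem~\ref{main} satisfies
$\norm{f}_{\F^{1,1}}(t)\lesssim(1+t)^{-3/2}$.
\end{corollary}

\begin{proof}
Use \eqref{mainineq} for $t\le1$. For $t\ge1$ use \eqref{L2ineq}, the Cauchy--Schwarz
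inequality and $\|\xi e^{-\nu t|\xi|}\|_{L^2}\lesssim t^{-3/2}$.
\end{proof}

We now collect the tools for the proof. For a function $F(\xi)\ge0$ put
$a_F=\norm F/h$ and $b_F=\norm{\xi F}$. If $S=\sum s_{ij}a^ib^j$ has nonnegative
coefficients, put
\[
 S[F]=\sum s_{ij}\,(F/h)^{*i}*(|\xi|F)^{*j},
\]
where an empty convolution is the Dirac mass. Products of series become convolutions,
and $S[F]$ has total mass $S(a_F,b_F)$.

All our maps are series of multilinear terms evaluated on the diagonal. We write
$\mathcal T\prec\mathcal M$ if $\mathcal T=\sum\mathcal T_k$ and
$\mathcal M=\sum\mathcal M_k$, where each multilinear $\mathcal M_k$ is built from
convolutions and multiplications by nonnegative functions of $\xi$, and
\[
 \big|\big(\mathcal T_k(g_1,\dots,g_n)\big)^\wedge\big|
 \le\mathcal M_k(|\hat g_1|,\dots,|\hat g_n|).
\]
This relation is preserved by sums, products and compositions.

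\begin{lemma}\label{difference}
Let $\mathcal T\prec\mathcal M$ and $c\ge0$. Suppose that $e^{c|\xi|}|\hat g|\le G$,
$e^{c|\xi|}|\hat d|\le Y$ and $\mathcal M(G+Y)\in L^1$. Then
\[
 e^{c|\xi|}\big|\big(\mathcal T(g+d)-\mathcal T(g)\big)^\wedge\big|
 \le\mathcal M(G+Y)-\mathcal M(G).
\]
\end{lemma}

\begin{proof}
Expand both differences by multilinearity and compare corresponding terms, using
$e^{c|\xi+\eta|}\le e^{c|\xi|}e^{c|\eta|}$ in each convolution.
\end{proof}

When $A_\kappa<0$, the symbol $m$ can be large at low frequencies. It multiplies both
the dissipation and part of the nonlinearity, so we keep track of it through the weights
\[
 \ell=\max(m,1),\qquad w=|\xi|\,\ell .
\]

\begin{lemma}\label{weights}
We have $\theta\ell\le m\le\ell\le m^*$, $0<\gamma L\le1$ and
$m^*\gamma L\le2\ell$. The function $w$ is nondecreasing in $|\xi|$, and
$w(\xi+\eta)\le w(\xi)+w(\eta)$.
\end{lemma}

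\begin{proof}
The bound on $\gamma L$ is clear. If $A_\kappa\ge0$, then $m\le1$, so $\ell=m^*=1$
and all claims follow. If $A_\kappa<0$, then $\ell=m\ge1$ and $\theta=1$. Also
$L\le m\le2/\gamma$, which gives $m^*\gamma L\le2\ell$. With $x=2h|\xi|$,
\[
 0\le-\frac d{dx}\log m=\frac{e^x}{e^x-A_\kappa A_\mu}-\frac{e^x}{e^x-A_\kappa}
 \le\frac{e^x}{e^x-1}-\frac{e^x}{e^x+1}=\frac1{\sinh x}\le\frac1x .
\]
So $\ell$ is nonincreasing and $w$ is nondecreasing in $|\xi|$. Hence
$w(\xi+\eta)\le(|\xi|+|\eta|)\,\ell(|\xi|+|\eta|)\le w(\xi)+w(\eta)$.
\end{proof}

Finally, we use two standard formulas. For $g\in\F^{0,1}$ and $y>0$,
\begin{equation}\label{kernels}
 \frac1\pi\pv\!\int_\R\frac{g(\alpha-\beta)}{\beta}\,d\beta=Hg(\alpha),\qquad
 \frac1\pi\pv\!\int_\R\frac{g(\alpha-\beta)}{\beta+iy}\,d\beta
 =(H-i)e^{-y\Lambda}g(\alpha).
\end{equation}
They hold pointwise by dominated convergence. Indeed, the truncations of
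$\int e^{-i\beta\xi}\,d\beta/\beta$ are bounded uniformly in $\xi$, and
$(\beta+iy)^{-1}-\beta^{-1}\mathbf 1_{|\beta|>1}$ is integrable.

\subsubsection*{Outline of the Paper}
Section~\ref{vorticity} solves for the vorticity. Section~\ref{interface} majorizes
the interface equation and proves the analogue of \eqref{mainineq} for the majorant.
Section~\ref{L2} does the same for \eqref{L2ineq}. Section~\ref{proof} proves
Theorem~\ref{main} and compares the constants.

\section{The Vorticity}\label{vorticity}

In this section time is fixed and $f$ is real. We write $F=|\hat f|$ and assume
$(a_F,b_F)\in\mathcal D$. In particular $|f|\le ha_F<h$ and
$|\Delta_\beta f|\le b_F<1$.

\begin{lemma}\label{expansion}
Let $\omega_1=\omega\in\F^{0,1}$ be real, and define $\omega_2$ by \eqref{omega2}. Then
\[
 \operatorname{Re}V=H(1-A_\kappa E)\omega+\mathcal Q_f\omega,\qquad
 \operatorname{Im}V=A_\kappa E\omega+\mathcal P_f\omega,
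\]
where $\mathcal P_f$ and $\mathcal Q_f$ are real linear operators with
$\mathcal P_f\omega\prec P[F]*|\hat\omega|$ and
$\mathcal Q_f\omega\prec Q[F]*|\hat\omega|$.
\end{lemma}

\begin{proof}
We begin with the part of \eqref{V} that contains $\omega_1$. Let
\[
 B_n\omega(\alpha)=\frac1\pi\pv\!\int_\R(\Delta_\beta f(\alpha))^n\,
 \omega(\alpha-\beta)\,\frac{d\beta}\beta .
\]
Since $\Delta_\beta f(\alpha)=\int_0^1f'(\alpha-r\beta)\,dr$, this is a multilinear
multiplier acting on $(f',\dots,f',\omega)$ with symbol
$-i\int_{[0,1]^n}\sgn(r_1\xi_1+\dots+r_n\xi_n+\eta)\,dr$. The symbol has modulus at
most one, so
\begin{equation}\label{Bn}
 B_n\omega\prec(|\xi|F)^{*n}*|\hat\omega| .
\end{equation}
The truncated integrals obey the same bound up to an absolute constant. We may
therefore expand $(1+i\Delta_\beta f)^{-1}$ under the principal value, and this part of
$V$ equals
\begin{equation}\label{self}
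 (1+if')\sum_{n\ge0}(-i)^nB_n\omega
 =H\omega+\sum_{n\ge1}(-i)^n(B_n-f'B_{n-1})\omega .
\end{equation}
The $n$th term of the last sum is majorized by $2(|\xi|F)^{*n}*|\hat\omega|$. The odd
terms are imaginary and contribute $2q$ to $P$. The even terms are real and contribute
$2bq$ to $Q$.

For the other part, let $p_y(\beta)=-\frac1\pi\operatorname{Im}(\beta+iy)^{-1}$ be the
Poisson kernel, whose multiplier is $e^{-y\Lambda}$. We have
$\|\partial_h^jp_h\|_{L^1}\le j!\,h^{-j}$, so we can expand $p_{h+f(\alpha-\beta)}$
about $h$ in \eqref{omega2}:
\[
 \omega_2=-A_\kappa\sum_{j\ge0}\frac1{j!}\Lambda^je^{-h\Lambda}\big((-f)^j\omega\big).
\]
This series converges in $\F^{0,1}$ because $a_F<1$. Next apply \eqref{kernels} to
$\omega_2$ with $y=h+f(\alpha)$, and expand $e^{-f(\alpha)|\xi|}$ under the Fourier
integral. The part of $V$ that contains $\omega_2$ becomes
\begin{equation}\label{image}
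 -A_\kappa(1+if')(\tilde K-iK)\omega,\qquad
 K\omega=\sum_{j,l\ge0}\frac{(-f)^l}{j!\,l!}\Lambda^{j+l}E\big((-f)^j\omega\big),
\end{equation}
where $\tilde K$ is the same series with $HE$ in place of $E$. Since
\[
 \sum_{j+l=n}\frac1{j!\,l!}\,\sup_\xi|\xi|^ne^{-2h|\xi|}
 =\frac{2^n}{n!}\Big(\frac n{2eh}\Big)^n=\frac{n^n}{e^nn!}\,h^{-n},
\]
both $(K-E)\omega$ and $(\tilde K-HE)\omega$ are majorized by
$(C_0-1)[F]*|\hat\omega|$. The real and imaginary parts of \eqref{image} are
\[
 -A_\kappa HE\omega-A_\kappa(\tilde K-HE+f'K)\omega
 \qquad\text{and}\qquad
 A_\kappa E\omega+A_\kappa(K-E-f'\tilde K)\omega .
\]
Each remainder contributes $|A_\kappa|(C_0-1+bC_0)=|A_\kappa|J$. Adding
\eqref{self} proves the lemma.
\end{proof}

The second equation of \eqref{system} now reads
\begin{equation}\label{fixed}
 \omega=L\big(A_\mu\mathcal P_f\omega-2A_\rho f'\big).
\end{equation}
The operator $A_\mu L\mathcal P_f$ has norm at most $|A_\mu|P(a_F,b_F)/\gamma<1$ on
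$\F^{0,1}$. Thus \eqref{fixed} has exactly one solution in that space. It is real,
and since $L\le1/\gamma$ and $\sum_n(|A_\mu|P/\gamma)^n=\gamma\Gamma$,
\begin{equation}\label{neumann}
 \omega=-2A_\rho\sum_{n\ge0}(A_\mu L\mathcal P_f)^nLf'
 \ \prec\ 2A_\rho\,\Gamma[F]*(\gamma L|\xi|F).
\end{equation}

\section{Analyticity and the Dissipation Inequality}\label{interface}

Insert \eqref{fixed} into the term $H(1-A_\kappa E)\omega$ of $\operatorname{Re}V$.
Since $Hf'=\Lambda f$, at any time when the norms of $f$ lie in $\mathcal D$ the
contour system is equivalent to
\begin{equation}\label{evolution}
 \partial_tf=-A_\rho m\Lambda f+N(f),\qquad
 N(f)=\tfrac12\big(A_\mu Hm\,\mathcal P_f+\mathcal Q_f\big)\omega,
\end{equation}
with $\omega$ given by \eqref{neumann}. By Lemma~\ref{expansion} and \eqref{neumann}
we have $N\prec M$, where
\begin{equation}\label{M}
 M(F)=A_\rho|A_\mu|\,m\cdot\big((P\Gamma)[F]*(\gamma L|\xi|F)\big)
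 +A_\rho\,(Q\Gamma)[F]*(\gamma L|\xi|F).
\end{equation}
This is the only information about $N$ that we will use. Put $\Phi=b\Psi$. Bounding
$\gamma L$ by $1$, and both $m$ and $1$ by $\ell$, gives term by term
\begin{equation}\label{pointwise}
 M(F)\le A_\rho\,\ell\cdot\Phi[F].
\end{equation}

\begin{lemma}\label{tame}
If $F\ge0$ and $(a_F,b_F)\in\mathcal D$, then
\[
 \big\||\xi|^sM(F)\big\|\le A_\rho\,\tau_s(a_F,b_F)\,\big\||\xi|^swF\big\|,
 \qquad s=0,1 .
\]
\end{lemma}

\begin{proof}
For $s=0$, integrate \eqref{M}. In the first term use $m\le m^*$ and
$m^*\gamma L\le2\ell$. In the second use $\gamma L\le\ell$.

For $s=1$, \eqref{pointwise} reduces the claim to a bound on $\norm{w\,\Phi[F]}$. We may
assume $\norm{\xi wF}<\infty$. Since $w$ increases with $|\xi|$,
\[
 \iint\big(w(\xi)-w(\eta)\big)\big(|\xi|-|\eta|\big)F(\xi)F(\eta)\,d\xi\,d\eta\ge0,
\]
which says that $b_F\norm{wF}/h\le a_F\norm{\xi wF}$. The subadditivity of $w$ then
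gives
\begin{align*}
 \big\|w\cdot\big((F/h)^{*i}*(|\xi|F)^{*(j+1)}\big)\big\|
 &\le i\,a_F^{i-1}b_F^{j+1}\norm{wF}/h+(j+1)\,a_F^ib_F^j\norm{\xi wF}\\
 &\le(1+i+j)\,a_F^ib_F^j\norm{\xi wF}.
\end{align*}
Summing against the coefficients of $\Psi$ produces $\Psi+\dot\Psi=\tau_1$.
\end{proof}

From now on $f_0,a,b,\nu,\delta_s$ are as in Theorem~\ref{main}. Let
$\lambda=(A_\rho m-\nu)|\xi|$. By Lemma~\ref{weights},
$\lambda\ge(A_\rho\theta-\nu)w\ge0$. Define $F_0=0$ and
\begin{equation}\label{Fn}
 F_{n+1}(t)=e^{-t\lambda}|\hat f_0|+\int_0^te^{-(t-r)\lambda}M(F_n(r))\,dr .
\end{equation}
Since $M$ preserves order, the sequence $F_n$ increases. Call its limit $F_\infty$.

\begin{proposition}\label{majorant}
For $0\le n\le\infty$, $s=0,1$ and $t\ge0$,
\begin{equation}\label{Fbound}
 \big\||\xi|^sF_n(t)\big\|+\delta_s\int_0^t\big\||\xi|^swF_n(r)\big\|\,dr
 \le\norm{f_0}_{\F^{s,1}} .
\end{equation}
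\end{proposition}

\begin{proof}
The case $n=0$ is trivial. Assume \eqref{Fbound} for some finite $n$, so that
$a_{F_n}\le a$ and $b_{F_n}\le b$ at all times. By \eqref{Fn} and Tonelli's theorem,
\[
 F_{n+1}(t)+\int_0^t\lambda F_{n+1}\,dr=|\hat f_0|+\int_0^tM(F_n)\,dr .
\]
Multiply by $|\xi|^s$, integrate and apply Lemma~\ref{tame}:
\[
 \big\||\xi|^sF_{n+1}(t)\big\|+(A_\rho\theta-\nu)\int_0^t\big\||\xi|^swF_{n+1}\big\|\,dr
 \le\norm{f_0}_{\F^{s,1}}+A_\rho\tau_s(a,b)\int_0^t\big\||\xi|^swF_n\big\|\,dr .
\]
The right side is finite, hence so is the left. Since $F_n\le F_{n+1}$, the last
integral can be absorbed, which gives \eqref{Fbound} for $n+1$. The case $n=\infty$
follows by monotone convergence.
\end{proof}

\section{The $L^2$ Estimate}\label{L2}

\begin{proposition}\label{L2prop}
For all $t\ge0$,
$\norm{F_\infty(t)}_{L^2}\le\|\hat f_0\|_{L^2}\exp(A_\rho m^*\tau_1(a,b)/\delta_1)$.
\end{proposition}

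\begin{proof}
We may assume $f_0\ne0$, so that $a,b>0$. Let $F=F_n(t)$, and consider a term
$(F/h)^{*i}*(|\xi|F)^{*(j+1)}$ of $\Phi[F]$. Here $i+j\ge1$. If $i\ge1$, apply Young's
inequality with one factor $F/h$ in $L^2$. If $i=0$, first use
\[
 (|\xi|F)*(|\xi|F)\le(\xi^2F)*F,
\]
which follows from $2|\xi_1\xi_2|\le\xi_1^2+\xi_2^2$, and then put the factor $F$ in
$L^2$. In both cases the $L^2$ norm of the term is at most
$a^ib^jk(t)\norm F_{L^2}$, where
\[
 k(t)=\frac{\norm{\xi F_\infty(t)}}{ha}+\frac{\norm{\xi^2F_\infty(t)}}{b} .
\]
By \eqref{pointwise} and \eqref{Fn}, it follows that
\[
 \norm{F_{n+1}(t)}_{L^2}\le\|\hat f_0\|_{L^2}
 +A_\rho m^*\Psi(a,b)\int_0^tk(r)\norm{F_n(r)}_{L^2}\,dr .
\]
Induction gives
$\norm{F_n(t)}_{L^2}\le\|\hat f_0\|_{L^2}\exp\big(A_\rho m^*\Psi(a,b)\int_0^tk\big)$.
By \eqref{Fbound}, $\int_0^\infty k\le1/\delta_0+1/\delta_1\le2/\delta_1$. Now use
$2\Psi\le\tau_1$ and let $n\to\infty$.
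\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{Uniqueness}
Let $f$ be a solution satisfying \eqref{mainineq}; one is constructed in the next
subsection. Let $f+d$ be any solution on $[0,T]$ with the same datum. Put
\[
 G=|\hat f|,\qquad Y=|\hat d|,\qquad y(t)=\norm{Y/\ell}.
\]
Then $y(0)=0$ and $\norm Y\le m^*y$. Also $y$ is Lipschitz, because $\partial_td$ is
bounded in $\F^{0,1}$. Choose $\varepsilon>0$ so that \eqref{size} still holds at
$(a+\varepsilon,b+\varepsilon)$. Below, $C$ denotes constants independent of
$t\in[0,T]$.

At almost every time when $a_Y\le\varepsilon$ and $b_Y\le\varepsilon$, both solutions
obey \eqref{evolution}. Lemma~\ref{difference} and the termwise bound
\eqref{pointwise} give
\[
 \partial_tY\le-A_\rho m|\xi|Y+A_\rho\,\ell\cdot\big(\Phi[G+Y]-\Phi[G]\big).
\]
Divide by $\ell$, integrate in $\xi$ and use the mean value theorem:
\begin{align*}
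 y'&\le-A_\rho\theta\,b_Y+A_\rho\big(\Phi(a_G+a_Y,b_G+b_Y)-\Phi(a_G,b_G)\big)\\
 &\le A_\rho(\partial_b\Phi-\theta)\,b_Y+A_\rho\,\partial_a\Phi\;a_Y\ \le\ Cy .
\end{align*}
Here the derivatives are evaluated at $(a+\varepsilon,b+\varepsilon)$, where
$\partial_b\Phi\le\tau_1<\theta$.

At the remaining times, either $a_Y>\varepsilon$ or
$\varepsilon^2<b_Y^2\le\norm Y\norm{\xi^2Y}$. In both cases
$1\le C(1+\norm{\xi^2Y})\,y$, while $y'\le C$. Therefore, for almost every $t$,
\[
 y'\le C\big(1+\norm d_{\F^{2,1}}\big)\,y .
\]
The coefficient is integrable in time, so Gronwall's inequality gives $d=0$.

\subsection{Existence}
Define real functions by $g_0=0$ and
\begin{equation}\label{picard}
 \hat g_{n+1}(t)=e^{-tA_\rho m|\xi|}\hat f_0
 +\int_0^te^{-(t-r)A_\rho m|\xi|}\,\widehat{N(g_n)}(r)\,dr .
\end{equation}
We claim that
\begin{equation}\label{telescoping}
 e^{\nu t|\xi|}|\hat g_{n+1}-\hat g_n|\le F_{n+1}-F_n .
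\end{equation}
For $n=0$ this is an equality. Suppose it holds for all indices below $n$. Summing
gives $e^{\nu t|\xi|}|\hat g_j|\le F_j$ for $j\le n$, so $N(g_n)$ is defined by
Proposition~\ref{majorant}. Lemma~\ref{difference}, with $G=F_{n-1}$ and
$Y=F_n-F_{n-1}$, gives at time $r$
\[
 e^{\nu r|\xi|}\big|\widehat{N(g_n)}-\widehat{N(g_{n-1})}\big|\le M(F_n)-M(F_{n-1}).
\]
Comparing \eqref{picard} with \eqref{Fn} now proves \eqref{telescoping}.

Since $F_n\uparrow F_\infty$, the iterates converge to a real function $f$ with
\[
 e^{\nu t|\xi|}|\hat f|\le F_\infty,\qquad
 e^{\nu t|\xi|}|\hat f-\hat g_n|\le F_\infty-F_n .
\]
The first bound, $w\ge|\xi|$ and Propositions~\ref{majorant} and~\ref{L2prop} give
\eqref{mainineq} and \eqref{L2ineq}. The second bound and Lemma~\ref{difference} give
\[
 \big|\widehat{N(f)}-\widehat{N(g_n)}\big|\le M(F_\infty)-M(F_n).
\]
The right side tends to zero in $L^1(\R\times[0,T])$ by monotone convergence, because
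$\norm{M(F_\infty)}\le A_\rho m^*\Phi(a,b)$ at all times. We can thus pass to the limit
in \eqref{picard}. Hence $f$ solves \eqref{evolution} with $f(0)=f_0$, and
$\partial_tf$ is bounded in $\F^{0,1}$. With $\omega_1$ given by \eqref{neumann}, it is
a solution of the contour system. The iterates do not depend on $\nu$, so
Theorem~\ref{main} is proved. \qed

\subsection{Comparison of the Constants}\label{comparison}
We prove Proposition~\ref{compare}. This is needed only to check that
Theorem~\ref{main} contains the theorem of \cite{PS}. That paper has the same $C_0$,
and its constants $C_2$ and $C_6$ are $\dot C_0$ and $q$. The others that we need are
\begin{gather*}
 C_1^{-1}=1-|A_\mu|\big(2q+|A_\kappa|(1+b)C_0^2\big),\\
 C_3=1+|A_\mu|C_1\Big(2\dot q+|A_\kappa|C_0\big[(C_0+2C_2)b+(1+b)C_2\big]\Big),\\
 C_4=C_2+C_0C_3,\qquad \lambda_0=bC_0(C_0+C_2+C_4),
\end{gather*}
defined for $a,b\in[0,1)$ with $C_1^{-1}>0$. Abbreviate $Z=C_0C_2+(C_0^2-1)C_4$. In the
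formulas for $\sigma_0$ and $\sigma_1$ in \cite[Section 4]{PS}, discard the terms with
the factor $|1+A_\mu|$ and the last summand of the constant called $\lambda_3$ there.
These terms are nonnegative, and what remains gives
\begin{align}
 \sigma_0/C_1&\ge2bq+|A_\kappa|\big(bC_0^2+2\pi C_0(C_0-1)\big)
 +2|A_\mu|\big(2q+|A_\kappa|C_0J\big),\label{s0}\\
 \sigma_1/C_1&\ge2q^2(1+1/b)+2bqC_3+2|A_\mu|(\dot q+qC_3)
 +|A_\kappa|\big((1+|A_\mu|)\lambda_0+2\pi Z\big).\label{s1}
\end{align}

Since $C_0\ge1$, we have
$\gamma-|A_\mu|P=1-|A_\mu|(2q+|A_\kappa|(1+b)C_0)\ge C_1^{-1}$. Thus
$(a,b)\in\mathcal D$ and $\Gamma\le C_1$. The right side of \eqref{s0} is at least
$Q+2|A_\mu|P$, so $\tau_0\le\sigma_0$.

Next, $\dot J=bC_0+(1+b)C_2$, so $1+|A_\mu|\Gamma\dot P\le C_3$. Also
$\dot\Gamma=|A_\mu|\Gamma^2\dot P$ and $\dot Q=4q^2+|A_\kappa|\dot J$. Therefore
\begin{align*}
 \tau_1&=\Gamma\Big[(1+|A_\mu|\Gamma\dot P)(|A_\mu|P+Q)+|A_\mu|\dot P+\dot Q\Big]\\
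 &\le C_1\Big[4q^2+2bqC_3+2|A_\mu|(\dot q+qC_3)
 +|A_\kappa|(1+|A_\mu|)(C_3J+\dot J)\Big].
\end{align*}
Finally,
\[
 C_3J+\dot J=b(C_0+C_4)+(C_0-1)C_3+C_2\le\lambda_0+Z .
\]
As $b<1$ and $1+|A_\mu|\le2$, comparison with \eqref{s1} gives $\tau_1\le\sigma_1$. \qed

\begin{thebibliography}{99}
\bibitem{AG} D. Alonso-Or\'an and R. Granero-Belinch\'on, \emph{Global existence and
decay of the inhomogeneous Muskat problem with Lipschitz initial data},
arXiv:2108.11111.

\bibitem{BSW} T. Beck, P. Sosoe and P. Wong, \emph{Duchon--Robert solutions for the
Rayleigh--Taylor and Muskat problems}, arXiv:1209.1113.

\bibitem{BCG} L. C. Berselli, D. C\'ordoba and R. Granero-Belinch\'on, \emph{Local
solvability and turning for the inhomogeneous Muskat problem}, arXiv:1311.2194.

\bibitem{Cameron} S. Cameron, \emph{Global well-posedness for the two-dimensional
Muskat problem with slope less than 1}, Anal. PDE 12 (2019), 997--1022.

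\bibitem{CCGRS} P. Constantin, D. C\'ordoba, F. Gancedo, L. Rodr\'iguez-Piazza and
R. M. Strain, \emph{On the Muskat problem: global in time results in 2D and 3D},
Amer. J. Math. 138 (2016), 1455--1494.

\bibitem{CCGS} P. Constantin, D. C\'ordoba, F. Gancedo and R. M. Strain, \emph{On the
global existence for the Muskat problem}, J. Eur. Math. Soc. 15 (2013), 201--227.

\bibitem{DR} J. Duchon and R. Robert, \emph{Global vortex sheet solutions of Euler
equations in the plane}, J. Differential Equations 73 (1988), 215--224.

\bibitem{GGPS} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, \emph{On
the Muskat problem with viscosity jump: global in time results}, Adv. Math. 345
(2019), 552--597.

\bibitem{GS} R. Granero-Belinch\'on and S. Shkoller, \emph{Well-posedness and decay to
equilibrium for the Muskat problem with discontinuous permeability}, Trans. Amer.
Math. Soc. 372 (2019), 2255--2286.

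\bibitem{LS} Y. Le Jan and A. S. Sznitman, \emph{Stochastic cascades and
3-dimensional Navier--Stokes equations}, Probab. Theory Related Fields 109 (1997),
343--366.

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Real variable methods in harmonic
analysis and Navier--Stokes equations}, arXiv:1907.03603.

\bibitem{MS} S. Montgomery-Smith, \emph{Finite time blow up for a Navier--Stokes like
equation}, Proc. Amer. Math. Soc. 129 (2001), 3025--3029.

\bibitem{Nguyen} H. Q. Nguyen, \emph{Global solutions for the Muskat problem in the
scaling invariant Besov space $\dot B^1_{\infty,1}$}, arXiv:2103.14535.

\bibitem{PS} N. Patel and N. Shankar, \emph{Global results for the inhomogeneous
Muskat problem}, Interfaces Free Bound. 28 (2026), 367--397. Statements and constants
are quoted from arXiv:2102.07754, version dated August 1, 2021.

\bibitem{PC} T. Pernas-Casta\~no, \emph{Local-existence for the inhomogeneous Muskat
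problem}, arXiv:1604.01660.

\bibitem{Wang} Z. Wang, \emph{Global in time estimates for multi-phase Muskat
problem}, arXiv:2604.12785.
\end{thebibliography}

\end{document}
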